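\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\Cech}{\check{\mathrm{C}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{The $p$-Vietoris--Rips Thickenings of the Geodesic Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $p$-Vietoris--Rips and $p$-\v{C}ech thickenings of a metric space are spaces of probability measures, defined by replacing the diameter and the radius of the support with $L^p$ averages.
For finite $p$, their homotopy types at large scales have remained unknown even for the geodesic circle.
We find these homotopy types at all scales for the Vietoris--Rips thickenings when $p=1$ or $p$ is in a neighborhood of $2$, and for the \v{C}ech thickenings when $p=2$.
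They are odd-dimensional spheres until they become contractible, and the transitions occur at regular polygons.
For every finite $p\geq1$, we prove the same description of the Vietoris--Rips thickenings on all but finitely many of the intervals between polygons, and we find the exact contractibility threshold.
As an application, we compute the entire persistence diagram of both $2$-thickenings of every rectangular flat torus.
\end{abstract}

\maketitle

\section{Introduction}

Vietoris--Rips and \v{C}ech filtrations are standard tools of applied topology, but there are few manifolds for which they are understood at all scales.
The basic example is the circle, whose complexes were shown in~\cite{AA} to pass through the homotopy types of all odd-dimensional spheres.
The metric thickenings of~\cite{AAF} replace these complexes with spaces of probability measures, and the corresponding theorem for the Vietoris--Rips thickenings of the circle was proved in~\cite{Moy}.

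Adams, M\'emoli, Moy, and Wang~\cite{AMMW} placed metric thickenings in a family depending on an exponent $p$, with the goal of making them accessible to Morse theory.
For a compact metric space $(X,d)$ and $1\leq p<\infty$, their \textit{$p$-Vietoris--Rips} and \textit{$p$-\v{C}ech thickenings} are the following spaces of Borel probability measures, with the weak topology:
\[
\VR_p(X;r)=\Big\{\mu : \iint d(x,y)^p\,d\mu(x)\,d\mu(y)<r^p\Big\},\qquad
\Cech_p(X;r)=\Big\{\mu : \min_{x\in X}\int d(x,y)^p\,d\mu(y)<r^p\Big\}.
\]
In particular, $\Cech_2$ filters measures by their Fr\'echet variance.
They proved stability for all $p$ and a Hausmann-type theorem for $p=2$.
They also computed the $2$-thickenings of spheres with the Euclidean metric, which change homotopy type only once.
This left open the homotopy types for the geodesic metric.
To our knowledge, these have not been found beyond small scales for any finite $p$, even on the circle.
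The methods used for $p=\infty$ rely on the fact that membership in the thickening depends only on the support of a measure, whereas for finite $p$ there are measures of full support at every positive scale.

We address this problem for the geodesic circle $S^1$ of length $2\pi$.
Let
\[
r_{2k+1}(p)=\frac{2\pi}{2k+1}\bigg(\frac{2}{2k+1}\sum_{j=1}^k j^p\bigg)^{1/p},
\qquad
r_\infty(p)=\frac{\pi}{(p+1)^{1/p}}
\]
be the scales at which the uniform measures on a regular $(2k+1)$-gon and on the whole circle enter the Vietoris--Rips filtration.
Theorems~\ref{thm:one_two} and~\ref{thm:all_p} show that for every $p\in[1,\infty)$ there is a $k_0(p)$ such that
\[
\VR_p(S^1;r)\simeq
\begin{cases}
S^{2k+1} & \text{if } r_{2k+1}(p)<r\leq r_{2k+3}(p)\text{ and }k\geq k_0(p),\\
\{\ast\} & \text{if } r\geq r_\infty(p),
\end{cases}
\]
and that the thickening is not contractible for any $r<r_\infty(p)$.
We can take $k_0(p)=0$ for $p=1$ and for all $p$ in a neighborhood of $2$, so for these exponents the answer is complete.
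We also show that $\Cech_2(S^1;r)\simeq S^{2n-1}$ between the scales of the regular $n$-gon and $(n+1)$-gon, for every $n\geq1$.
For the remaining exponents, we do not determine the homotopy types of $\VR_p(S^1;r)$ on the first $k_0(p)$ intervals.

The proofs are based on a classification of critical measures.
The potential of a critical measure is smallest on its support and is convex away from the antipodes of its support.
Unless the support is the whole circle, this forces support points and their antipodes to alternate.
For a few special kernels, the potential satisfies a differential equation that then forces a regular polygon.
These kernels connect $d^2$ to $d$ in one direction and to the case $p=\infty$ in the other, so we can transport the known homotopy types along a path.
For general $p$ the equation is nonlocal.
We then measure the failure of a critical measure to be symmetric about its atoms, and we bound this failure by a small multiple of itself.

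For $p=\infty$, the study of critical configurations of the diameter goes back to Katz~\cite{Katz}, and a general deformation theorem was recently proved in~\cite{MW}.
The alternation of points and antipodes is also the basis of the stratification in~\cite{Moy}.
The piecewise quadratic form of the potential for $p=2$ is familiar from the study of intrinsic means on the circle~\cite{HH}.

Section~\ref{sec:background} fixes notation and states the results we quote.
Section~\ref{sec:deformations} develops the Morse theory, and Section~\ref{sec:alternation} classifies the critical measures of the special kernels.
We treat $p=1,2$ in Section~\ref{sec:one_two}, general exponents in Section~\ref{sec:general}, and tori in Section~\ref{sec:persistence}.
Three estimates needed for general exponents are proved in Appendix~\ref{app:estimates}.

\section{Background and Notation}\label{sec:background}

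\subsection{Measures and Kernels}
We write $S^1=\R/2\pi\Z$, and for $x\in S^1$ we let $|x|\in[0,\pi]$ be the distance to $0$.
Functions and measures on $S^1$ are identified with their periodic lifts to $\R$.
Let $\cP$ be the space of Borel probability measures on $S^1$.
It is compact, metrizable, and convex, so its open subsets are absolute neighborhood retracts and have the homotopy types of CW complexes (see~\cite{Sakai}).
Weak equivalences between them are therefore homotopy equivalences.
We will also use the \textit{two-out-of-six property}: given maps $A\to B\to C\to D$ such that $A\to C$ and $B\to D$ are weak equivalences, all three maps are weak equivalences.

A \textit{kernel} is a function $K(x)=f(|x|)$, where $f\in C^1[0,\pi]\cap C^2(0,\pi]$, $f'(0)\geq0$, and $f''>0$.
This includes $|x|^p$ for $p>1$; we will reach $p=1$ by a limit.
A kernel is strictly convex on $[-\pi,\pi]$, and as a distribution on $S^1$,
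\begin{equation}\label{eq:second_derivative}
K''=f''(|x|)\,dx+2f'(0)\delta_0-2f'(\pi)\delta_\pi .
\end{equation}
The \textit{potential} of $\mu\in\cP$ is $U_\mu=K*\mu$, and we set
\[
E_K(\mu)=\int U_\mu\,d\mu,\qquad R_K(\mu)=\min U_\mu .
\]
The map $\mu\mapsto U_\mu$ is continuous in the uniform norm, so $E_K$ and $R_K$ are continuous.
For $K=|x|^p$, we have $\VR_p(S^1;r)=\{E_K<r^p\}$ and $\Cech_p(S^1;r)=\{R_K<r^p\}$.

A \textit{regular $n$-gon} will mean the uniform measure on $n\geq1$ equally spaced points.
Define
\[
e_n(K)=\frac1n\sum_{i=1}^n K\Big(-\pi+\frac{(2i-1)\pi}{n}\Big),\qquad e_\infty(K)=\frac1{2\pi}\int_{S^1}K .
\]
Thus $e_n(K)$ is the potential of a regular $n$-gon midway between two consecutive antipodes of its vertices, and $e_n(K)\to e_\infty(K)$.
For odd $n$ these midpoints are the vertices, so $e_n(K)$ is the value of $E_K$ at the polygon.
Direct summation gives
\begin{equation}\label{eq:values}
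e_n(\cosh(m|x|))=\frac{\sinh(m\pi)}{n\sinh(m\pi/n)},\qquad
e_n(|x|^2)=\frac{\pi^2}{3}\Big(1-\frac1{n^2}\Big),\qquad
e_n(|x|)=\frac{\pi}{2}\Big(1-\frac1{n^2}\Big),
\end{equation}
where $m>0$ and the last formula requires $n$ odd.
All three expressions increase strictly with $n$.

The numbers $e_{2k+1}(|x|^p)=r_{2k+1}(p)^p$ also increase strictly with $k$.
Indeed, $\pi^{-p}e_{2k+1}(|x|^p)=(k+\frac12)^{-p-1}\sum_{j=1}^k j^p$ is a weighted mean of $0$ and the positive numbers
\[
\frac{j^p}{(j+\frac12)^{p+1}-(j-\frac12)^{p+1}}=\bigg((p+1)\int_{-1/2}^{1/2}(1+s/j)^p\,ds\bigg)^{-1},\qquad 1\leq j\leq k,
\]
with unnormalized weights independent of $k$, and these numbers are nondecreasing in $j$ by convexity.

\subsection{The Case $p=\infty$}
Let $s_n=\pi(1-\frac1n)$.
Let $Y^E_s\subset\cP$ consist of the finitely supported measures whose support has diameter at most $s$.
Let $Y^R_s\subset\cP$ consist of the finitely supported measures whose support lies in an open ball of radius $s$.
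We quote the following facts.

\begin{prop}\label{prop:known}
\begin{enumerate}
\item If $n$ is odd and $s_n<s\leq s'<s_{n+2}$, then $Y^E_s\simeq S^n$ and the inclusion $Y^E_s\subseteq Y^E_{s'}$ is a homotopy equivalence.
\item If $n\geq1$ and $s_n<s\leq s'<s_{n+1}$, then $Y^R_s$ is weakly equivalent to $S^{2n-1}$ and the inclusion $Y^R_s\subseteq Y^R_{s'}$ is a weak equivalence.
\end{enumerate}
\end{prop}

Part (1) is Theorem~2 and Section~8 of~\cite{Moy}.
Part (2) is proved for \v{C}ech complexes in Section~9 of~\cite{AA}, and the natural bijection from a \v{C}ech complex to its thickening is a weak equivalence by~\cite{Gillespie}.

\section{Critical Measures and Deformations}\label{sec:deformations}

Let $\Phi\colon\cP\to\R$ be continuous.
We call $\mu$ \textit{noncritical} for $\Phi$ if there are an open neighborhood $O$ of $\mu$ and a continuous map $H\colon O\times[0,1]\to\cP$ such that $H(\nu,0)=\nu$ and $\Phi(H(\nu,t))<\Phi(\nu)$ for all $\nu\in O$ and $t>0$.
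Otherwise $\mu$ is \textit{critical}, and $\Phi(\mu)$ is a \textit{critical value}.
This is a topological version of the definition by weak slope in~\cite{DM}.
The next two lemmas are versions of the standard deformation and continuation principles of Morse theory.

\begin{lem}\label{lem:deformation}
If $[a,b)$ contains no critical value of $\Phi$, then the inclusion $\{\Phi<a\}\subseteq\{\Phi<b\}$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Let $a\leq b'<b$.
Cover the compact set $B=\{a\leq\Phi\leq b'\}$ by finitely many sets $\{\chi_i>0\}$, where $\chi_i\colon\cP\to[0,1]$ is continuous and is supported in an open set $O_i$ carrying a homotopy $H_i$ as above.
Let $G_i(\nu)=H_i(\nu,\chi_i(\nu))$ on $O_i$ and $G_i(\nu)=\nu$ elsewhere, and let $G$ be the composition of the $G_i$.
Then $G$ is homotopic to the identity through maps that do not increase $\Phi$.
For $\nu\in B$, the first $G_i$ with $\chi_i(\nu)>0$ strictly decreases $\Phi$, so $\Phi-\Phi\circ G$ has a positive lower bound on $B$.
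Some iterate of $G$ therefore sends $\{\Phi\leq b'\}$ into $\{\Phi<a\}$.
Every compact subset of $\{\Phi<b\}$ lies in some $\{\Phi\leq b'\}$, so the inclusion is a weak equivalence.
\end{proof}

\begin{lem}\label{lem:continuation}
Let $\Phi_t$ be a jointly continuous family of functions on $\cP$, with $t$ in an interval.
Let $a(t)<c(t)<b(t)$ be continuous, and suppose $\Phi_t$ has no critical value in $(a(t),b(t))$.
Then the spaces $A_t=\{\Phi_t<c(t)\}$ are all homotopy equivalent.
If they are monotone in $t$, the inclusions between them are homotopy equivalences.
\end{lem}

\begin{proof}
Fix $t$, write $c=c(t)$, and choose $\eta>0$ with $[c-2\eta,c+\eta]\subset(a(t),b(t))$.
For $u$ near $t$, this closed interval also lies in $(a(u),b(u))$, and we have $|\Phi_u-\Phi_t|<\eta$ and $|c(u)-c|<\eta$.
By Lemma~\ref{lem:deformation} and the two-out-of-six property, the inclusions
\[
\{\Phi_t<c-2\eta\}\subseteq\{\Phi_u<c-\eta\}\subseteq\{\Phi_t<c\}\subseteq\{\Phi_u<c+\eta\}
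\]
are homotopy equivalences.
The first space thus includes into both $A_t$ and $A_u$ by homotopy equivalences.
This proves both claims locally in $t$, which suffices.
\end{proof}

We next find necessary conditions for a measure to be critical.
Call $(\mu,\lambda)\in\cP^2$ an \textit{equilibrium pair} for $K$ if $U_\mu$ attains its minimum at every point of $\supp\lambda$ and $U_\lambda$ attains its minimum at every point of $\supp\mu$.
For $\lambda=\mu$, this is the usual first order condition of potential theory (compare~\cite{Bjorck}).

\begin{lem}\label{lem:first_order}
Let $K$ be a kernel.
\begin{enumerate}
\item If $\mu$ is critical for $E_K$, then $(\mu,\mu)$ is an equilibrium pair.
\item If $\mu$ is critical for $E_K$, $x$ is isolated in $\supp\mu$, and $x+\pi\notin\supp\mu$, then $U_\mu'(x-)+U_\mu'(x+)=0$.
\item If $\mu$ is critical for $R_K$, then $(\mu,\lambda)$ is an equilibrium pair for some $\lambda$.
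\end{enumerate}
In particular, every critical value of $E_K$ or $R_K$ is at most $e_\infty(K)$.
\end{lem}

\begin{proof}
For (1), we have
\begin{equation}\label{eq:variation}
E_K((1-t)\nu+t\nu_0)=E_K(\nu)+2t\Big(\int U_\nu\,d\nu_0-E_K(\nu)\Big)+O(t^2),
\end{equation}
uniformly in $\nu$ and $\nu_0$.
If $U_\mu(y)<E_K(\mu)$ for some $y$, taking $\nu_0=\delta_y$ and small $t$ shows $\mu$ is noncritical.
Hence $U_\mu\geq E_K(\mu)$, and integrating against $\mu$ gives equality on $\supp\mu$.

For (2), choose a closed arc $B$ around $x$ that meets $\supp\mu$ only at $x$ and such that $B+\pi$ misses $\supp\mu$.
Let $v$ be smooth and supported in $B$.
Pushing $\nu$ forward by $y\mapsto y+tv(y)$ changes $E_K$ by $t\iint q_t\,d\nu\,d\nu$, where
\[
q_t(y,y')=t^{-1}\big(K(y-y'+tv(y)-tv(y'))-K(y-y')\big).
\]
We have $|q_t(y,y')|\leq f'(\pi)|v(y)-v(y')|$.
As $t\to0$ and $(y,y')$ approaches a point $(y_0,y_0')$ of $(\supp\mu)^2$, the function $q_t$ therefore tends to $K'(y_0-y_0')(v(y_0)-v(y_0'))$, read as $0$ when $v(y_0)=v(y_0')$.
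It follows that as $(t,\nu)\to(0,\mu)$,
\[
\iint q_t\,d\nu\,d\nu\longrightarrow 2v(x)\mu(\{x\})\int_{y\neq x}K'(x-y)\,d\mu(y)=v(x)\mu(\{x\})\big(U_\mu'(x-)+U_\mu'(x+)\big).
\]
If the last factor is nonzero, we can choose $v$ to make the limit negative, and then $\mu$ is noncritical.

For (3), let $M$ be the set of minimum points of $U_\mu$.
Suppose $U_{\nu_0}<R_K(\mu)$ on $M$ for some $\nu_0\in\cP$.
For $\nu$ near $\mu$, any minimum point $x$ of $U_\nu$ is near $M$, so $U_{\nu_0}(x)<R_K(\nu)$.
The linear homotopy toward $\nu_0$ then shows $\mu$ is noncritical.
So there is no such $\nu_0$, and the minimax theorem for the bilinear function $\int U_{\nu_0}\,d\lambda=\int U_\lambda\,d\nu_0$ gives a probability measure $\lambda$ on $M$ with $U_\lambda\geq R_K(\mu)$ everywhere.
Since $\int U_\lambda\,d\mu=\int U_\mu\,d\lambda=R_K(\mu)$, equality holds on $\supp\mu$.

For either function, the critical value is $\min U_\mu$, and the mean of $U_\mu$ is $e_\infty(K)$.
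\end{proof}

\section{Alternation and Regular Polygons}\label{sec:alternation}

Let $(\mu,\lambda)$ be an equilibrium pair, and put $S=\supp\lambda$ and $T=\supp\mu+\pi$.
These sets play symmetric roles.
The function $U_\mu$ is smallest on $S$ and is strictly convex on arcs missing $T$, while $U_\lambda(\,\cdot+\pi)$ is smallest on $T$ and is strictly convex on arcs missing $S$.
If $S=S^1$, then $U_\mu$ is the constant $e_\infty(K)$.
We now assume $S\neq S^1$, and we call a component of the complement of a closed set a \textit{gap} of that set.

\begin{lem}\label{lem:alternation}
Each gap of $S$ contains exactly one point of $T$, and its endpoints are not in $T$.
The same holds with $S$ and $T$ exchanged.
\end{lem}

\begin{proof}
If a gap of $S$ missed $T$, then $U_\mu$ would be strictly convex on it and smallest at both ends, which is impossible.
So it contains a minimum point of $U_\lambda(\,\cdot+\pi)$ belonging to $T$.
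This function is strictly convex on the gap, so it has no other minimum point in the closure of the gap.
The second claim follows by symmetry.
\end{proof}

Starting from any gap and applying the lemma repeatedly in both directions, we obtain an increasing sequence $(z_j)_{j\in\Z}$ in $\R$ of consecutive points of $S\cup T$, which lie alternately in $S-T$ and $T-S$.
We call this sequence a \textit{chain}, call the intervals $(z_j,z_{j+1})$ its \textit{cells}, and write $\ell_j=z_{j+1}-z_j$.
If a chain is unbounded in either direction, then $S\cup T$ is finite and the chain is periodic.
At this stage we must also allow bounded chains.

When $\lambda=\mu$, we have $T=S+\pi$, so translating a chain by $\pi$ gives a chain with the roles of $S$ and $T$ exchanged.
If $S$ has $n<\infty$ points, then $z_{j+n}=z_j+\pi$, and so $n$ is odd.
If $S$ is infinite, each chain has total length at most $\pi$, since otherwise some $z_j+\pi$ would belong to the chain and it would be periodic.

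\begin{prop}\label{prop:cosh}
Let $K=\cosh(m|x|)$ with $m>0$, or let $K=|x|^2$.
If $(\mu,\lambda)$ is an equilibrium pair with $S\neq S^1$, then $\mu$ is a regular $n$-gon for some $n$ and $R_K(\mu)=e_n(K)$.
\end{prop}

\begin{proof}
Let $V=U_\mu-\min U_\mu$, and set $m=0$ if $K=|x|^2$.
By~\eqref{eq:second_derivative}, away from $T$ we have $V''=m^2V+b$ for a constant $b>0$.
At both ends of a gap of $S$ we have $V=V'=0$.
So on the two cells of this gap, $V$ is given by the same strictly increasing function of the distance to the corresponding end.
Continuity of $V$ forces the two cells to have equal length.
The same argument applies to gaps of $T$, so all cells of a chain have equal length.
The jumps of $V'$ at the points of $T$ are then equal, and by~\eqref{eq:second_derivative} so are the masses of $\mu$.
Finally, $U_\mu$ is smallest at the midpoints between points of $T$, where it equals $e_n(K)$.
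\end{proof}

\begin{prop}\label{prop:mixed}
Let $K=\alpha|x|^2+\beta|x|$ with $\alpha>0$ and $\beta\geq0$.
Every critical measure of $E_K$ whose support is not $S^1$ is a regular $n$-gon with $n$ odd.
\end{prop}

\begin{proof}
Take a chain for $(\mu,\mu)$, and let $a_j>0$ be the mass of $\mu$ at whichever of $z_j$ and $z_j+\pi$ lies in $S$.
For each $j$, after translating by $\pi$ if necessary, $(z_{j-1},z_{j+1})$ is a gap of $S$.
By~\eqref{eq:second_derivative} and Lemma~\ref{lem:first_order}(2), we have $U_\mu'(z_{j-1}+)=\beta a_{j-1}$ and $U_\mu'(z_{j+1}-)=-\beta a_{j+1}$, while $U_\mu''=2\alpha$ on both cells.
Comparing the values and the slopes at $z_j$ gives
\begin{align}
(\beta a_{j-1}+\alpha\ell_{j-1})\ell_{j-1}&=(\beta a_{j+1}+\alpha\ell_j)\ell_j,\label{eq:heights}\\
2\alpha(\ell_{j-1}+\ell_j)&=4\pi\alpha a_j-\beta(b_j-b_{j-1}),\label{eq:slopes}
\end{align}
where $b_j=a_{j+1}-a_j$.
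Equation~\eqref{eq:heights} implies $(\ell_j-\ell_{j-1})(b_{j-1}+b_j)\leq0$.
We sum over a period if the chain is periodic.
Otherwise the chain is bounded, so $a_j$ and $\ell_j$ are summable, and we sum over $\Z$.
In both cases~\eqref{eq:slopes} and summation by parts give
\[
0\geq2\alpha\sum_j(\ell_j-\ell_{j-1})(b_{j-1}+b_j)=2\alpha\sum_j b_j(\ell_{j+1}-\ell_{j-1})=4\pi\alpha\sum_j b_j^2+\beta\sum_j(b_j-b_{j-1})^2 .
\]
So the $a_j$ are equal.
By~\eqref{eq:heights}, the $\ell_j$ are equal as well.
\end{proof}

\section{Homotopy Types for $p=1$ and $p=2$}\label{sec:one_two}

For the kernels above, we now know that every critical value of $E_K$ is $e_\infty(K)$ or $e_n(K)$ with $n$ odd.
For the kernels of Proposition~\ref{prop:cosh}, every critical value of $R_K$ is $e_\infty(K)$ or some $e_n(K)$.
To identify the sublevel sets in between, we take $m$ large and compare with $p=\infty$.
The comparison uses a partition of unity to move measures onto a finite set, as in the stability theorem of~\cite{AMMW}, and then discards small masses.

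\begin{prop}\label{prop:spheres}
Let $K$ be a kernel from Proposition~\ref{prop:cosh} or~\ref{prop:mixed}.
If $n$ is odd and $e_n(K)<c\leq e_{n+2}(K)$, then $\{E_K<c\}\simeq S^n$.
If $K$ is from Proposition~\ref{prop:cosh}, $n\geq1$, and $e_n(K)<c\leq e_{n+1}(K)$, then $\{R_K<c\}\simeq S^{2n-1}$.
\end{prop}

\begin{proof}
Let $(\Phi,Y,n')$ stand for either $(E_K,Y^E,n+2)$ or $(R_K,Y^R,n+1)$.
The kernels $2(\cosh(m|x|)-1)/m^2$ extend continuously to $|x|^2$ at $m=0$, and the kernels of Proposition~\ref{prop:mixed} form a convex family containing $|x|^2$.
By Lemmas~\ref{lem:deformation} and~\ref{lem:continuation}, it is therefore enough to treat $K=\cosh(m|x|)$ for one $m$ and one $c\in(e_n(K),e_{n'}(K))$.

Choose $s$ and $\eta=2\pi/N$, with $N$ a large integer, so that $s_n<s<s+3\eta<s_{n'}$.
By~\eqref{eq:values}, $\frac1m\log e_j(K)\to s_j$ as $m\to\infty$ for each $j$.
We can thus fix $m$ with
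\[
e_n(K)<\exp(ms)<\exp(m(s+3\eta))<e_{n'}(K),\qquad \exp(m\eta)>8N^2 .
\]
Write $A_u=\{\Phi<\exp(mu)\}$, so that $Y_u\subseteq A_u$ for $u>0$.
Let $x_1,\dots,x_N$ be equally spaced points, and let $\chi_i$ be the piecewise linear function equal to $1$ at $x_i$ and $0$ at the other points.
Define a continuous map $Q\colon\cP\to\cP$ by letting $Q\mu$ be the normalization of
\[
\sum_i\max\Big\{0,\int\chi_i\,d\mu-\frac1{2N}\Big\}\,\delta_{x_i},
\]
a measure of total mass at least $\frac12$.

If $x_i$ and $x_j$ are in $\supp Q\mu$, then $\mu$ gives mass more than $\frac1{2N}$ to the $\eta$-ball about each of them.
Hence
\[
E_K(\mu)\geq\frac{\exp(m(|x_i-x_j|-2\eta))}{8N^2},\qquad U_\mu(x)\geq\frac{\exp(m(|x-x_i|-\eta))}{4N},
\]
and so $Q$ maps $A_s$ into $Y_{s+3\eta}$.

Now let $\mu_t=(1-t)\mu+tQ\mu$.
Since $K(x+y)\leq\exp(m|y|)K(x)$, we have $U_{\mu_t}\leq2\exp(m\eta)U_\mu$.
Applying this once for $R_K$ or twice for $E_K$ gives $\Phi(\mu_t)\leq4\exp(2m\eta)\Phi(\mu)$.
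Thus $\mu_t\in A_{s+3\eta}$ when $\mu\in A_s$.
Also $\mu_t\in Y_{s+3\eta}$ when $\mu\in Y_s$, since $\supp\mu_t$ is within $\eta$ of $\supp\mu$.
In the sequence
\[
Y_s\hookrightarrow A_s\xrightarrow{\ Q\ }Y_{s+3\eta}\hookrightarrow A_{s+3\eta},
\]
both compositions of two consecutive maps are therefore homotopic to inclusions.
These inclusions are weak equivalences by Proposition~\ref{prop:known} and Lemma~\ref{lem:deformation}.
By the two-out-of-six property, $A_s$ is weakly equivalent to $Y_s$, and so it has the homotopy type of the required sphere.
\end{proof}

\begin{thm}\label{thm:one_two}
For odd $n\geq1$,
\begin{align*}
\VR_1(S^1;r)&\simeq S^n &&\text{if }\ \tfrac{\pi}{2}\big(1-\tfrac1{n^2}\big)<r\leq\tfrac{\pi}{2}\big(1-\tfrac1{(n+2)^2}\big),\\
\VR_2(S^1;r)&\simeq S^n &&\text{if }\ \tfrac{\pi^2}{3}\big(1-\tfrac1{n^2}\big)<r^2\leq\tfrac{\pi^2}{3}\big(1-\tfrac1{(n+2)^2}\big),
\intertext{and for all $n\geq1$,}
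\Cech_2(S^1;r)&\simeq S^{2n-1} &&\text{if }\ \tfrac{\pi^2}{3}\big(1-\tfrac1{n^2}\big)<r^2\leq\tfrac{\pi^2}{3}\big(1-\tfrac1{(n+1)^2}\big).
\end{align*}
Inclusions between two scales in the same interval are homotopy equivalences.
The first space is contractible for $r\geq\pi/2$, and the other two are contractible for $r\geq\pi/\sqrt3$.
\end{thm}

\begin{proof}
For $p=2$, the spheres and the inclusions are given by Proposition~\ref{prop:spheres} and Lemma~\ref{lem:deformation}.
For any kernel and any $c>e_\infty(K)$, Lemmas~\ref{lem:deformation} and~\ref{lem:first_order} show that $\{E_K<c\}$ and $\{R_K<c\}$ are homotopy equivalent to $\cP$, so they are contractible.

For $p=1$, let $K_\alpha=\alpha|x|^2+|x|$.
As $\alpha$ decreases to $0$, the open sets $\{E_{K_\alpha}<r\}$ increase to $\VR_1(S^1;r)$.
If $r$ is in the interval indexed by $n$, then $e_n(K_\alpha)<r<e_{n+2}(K_\alpha)$ for all small $\alpha>0$.
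By Proposition~\ref{prop:spheres} and Lemma~\ref{lem:continuation}, these open sets are homotopy equivalent to $S^n$ and the inclusions between them are equivalences.
Their inclusions into the union are then equivalences too.
For two scales in the same interval, we use a common $\alpha$ and apply Lemma~\ref{lem:deformation}.
If $r>\pi/2$, the sets $\{E_{K_\alpha}<r\}$ are contractible for small $\alpha$, and hence so is their union.

At the limiting scale itself, each thickening is an increasing union of open sets whose connectivity tends to infinity, so it is contractible.
\end{proof}

\section{General Exponents}\label{sec:general}

Fix a compact interval $J\subset(1,\infty)$ with $2$ in its interior, and fix $\gamma$ with $0<\gamma<\min J-1$, so that $\gamma<1$.
Let $K=|x|^p$ with $p\in J$.
Here and in the appendix, $C$ and $c_0$ denote positive constants that depend only on $J$ and $\gamma$ and may change from line to line.

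Let $\mu$ be critical for $E_K$ with $S=\supp\mu\neq S^1$, and let $\bar\mu$ be $2\pi$ times the translate of $\mu$ by $\pi$.
Define
\[
\varphi(x)=\frac{(p-1)|x|^{p-2}}{2\pi^{p-1}},\qquad g(x)=\varphi(x+\pi)-\frac1{2\pi},\qquad V=\frac{U_\mu-E_K(\mu)}{p\,\pi^{p-2}} .
\]
The function $\varphi$ is a probability density, and~\eqref{eq:second_derivative} gives
\begin{equation}\label{eq:V}
V''=W-\bar\mu,\qquad\text{where}\quad W=2\pi\,\varphi*\mu=1+g*\bar\mu .
\end{equation}
We have $V\geq0$, and $V=0$ on $S$.
Locally $V$ is a $C^1$ function minus a convex function, so it is differentiable at its minima, and $V'=0$ on $S$.
For $p=2$ we have $W=1$, which is what made Proposition~\ref{prop:cosh} possible.
In general we will control $w=W-1$ by expressing it in terms of $V$.

Let $\rho(x)=\dist(x,\pi\Z)$.
For a function $F$ on $S^1$ that is $C^3$ away from $0$ and $\pi$, set
\[
\|F\|=\max_{0\leq i\leq3}\ \sup_x\ \rho(x)^{i+1-\gamma}\,|F^{(i)}(x)| .
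\]

\begin{lem}\label{lem:resolvent}
There is an even function $\kappa$, depending only on $p$, such that $\|\kappa\|\leq C|p-2|$ and $w=-\kappa*V''$.
\end{lem}

Let $h$ be the length of the longest gap of $S$, and set
\[
\varepsilon=|p-2|\,h^\gamma .
\]
This is small both when $p$ is near $2$ and when $S$ is nearly dense.
Below, ``small'' always means less than a positive constant depending only on $J$ and $\gamma$.

\begin{lem}\label{lem:apriori}
If $\varepsilon$ is small, then $\int_I|w|\leq C\varepsilon|I|$ for every gap $I$ of $S$, where $|I|$ is the length of $I$.
\end{lem}

Let $I=(z_{j-1},z_{j+1})$ be a gap of $S$.
Integrating~\eqref{eq:V} from its two ends gives
\begin{equation}\label{eq:gap}
\bar\mu(\{z_j\})=\int_IW,\qquad
V(z_j)=\ell_{j-1}^2\int_0^1tW(z_j-t\ell_{j-1})\,dt=\ell_j^2\int_0^1tW(z_j+t\ell_j)\,dt .
\end{equation}
For small $\varepsilon$, Lemma~\ref{lem:apriori} then gives $|\ell_j^2-\ell_{j-1}^2|\leq C\varepsilon(\ell_{j-1}+\ell_j)^2$, so $\ell_j/\ell_{j-1}=1+O(\varepsilon)$.
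Consequently the average of $|w|$ over each cell is at most $C\varepsilon$, and $V\leq C\ell^2$ on any cell of length $\ell$.

We measure the asymmetry of $\mu$ by
\[
\omega=\sup\int_0^1\big|W(z_j+t\ell_j)-W(z_j-t\ell_{j-1})\big|\,dt,
\]
where the supremum is over all chains and all $j$.
The bound on cell averages and~\eqref{eq:gap} give
\begin{equation}\label{eq:ratio}
\omega\leq C\varepsilon,\qquad |\ell_j/\ell_{j-1}-1|\leq C\omega .
\end{equation}
The second inequality holds for every $j$, since we may translate the chain by $\pi$.
The main estimate is the following.

\begin{lem}\label{lem:contraction}
If $\varepsilon$ is small and $S$ has more than three points, then $\omega\leq C\varepsilon\omega$.
\end{lem}

The three lemmas are proved in Appendix~\ref{app:estimates}.
The reason for the last one is that reflection in $z_0$ matches the $j$th gap with the $(-j)$th up to a relative error of order $|j|\omega$.
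Each of these gaps contributes an amount of order $\varepsilon|j|^{\gamma-3}$ to $w$ near $z_0$, so the errors are summable.

\begin{prop}\label{prop:rigidity}
There is an $\eta>0$, depending only on $J$, with the following property.
Let $p\in J$ and $K=|x|^p$, and let $\mu$ be critical for $E_K$ with $E_K(\mu)<e_\infty(K)$.
If $|p-2|<\eta$ or $E_K(\mu)>e_\infty(K)-\eta$, then $\mu$ is a regular $n$-gon with $n$ odd.
\end{prop}

\begin{proof}
Since $E_K(\mu)<e_\infty(K)$, we have $S\neq S^1$.
We first check that either hypothesis makes $\varepsilon$ small.
This is clear for the first, as $h\leq2\pi$.
For the second, let $b=\max J-1$.
The integral of $\varphi$, and hence of $W$, over any arc of length $\ell$ is at least $c_0\ell^b$.
Some cell has length at least $h/2$, and integrating $V''=W$ from its endpoint in $S$ gives $\int_{S^1}V\geq c_0h^{b+2}$.
On the other hand, $\int_{S^1}V\leq C(e_\infty(K)-E_K(\mu))$.
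So $h$ is small if $\eta$ is.

If $S$ has more than three points, Lemma~\ref{lem:contraction} now gives $\omega=0$.
By~\eqref{eq:ratio} the cells of a chain have equal length, and $W$ is symmetric about each $z_j$.
By~\eqref{eq:gap} the masses are equal, so $\mu$ is a regular polygon.

A finite support has odd size, and a point mass is a regular $1$-gon, so only the case of three points remains.
Let $a_1,a_2,a_3$ be the masses, and let $d_i$ be the length of the gap opposite the $i$th point.
Lemma~\ref{lem:alternation} implies $d_i<\pi$.
The condition $U_\mu'=0$ on $S$ gives $a_i=\theta d_i^{p-1}$ for a constant $\theta>0$.
The potential at the $i$th point is then
\[
\theta\,(d_1d_2d_3)^{p-1}\,\frac{2\pi-d_i}{d_i^{\,p-1}} .
\]
These three values agree and the last factor is strictly decreasing in $d_i$.
So the $d_i$ are equal, and so are the $a_i$.
\end{proof}

\begin{thm}\label{thm:all_p}
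For each $p\in[1,\infty)$ there is a $k_0(p)$ such that for all $k\geq k_0(p)$,
\[
\VR_p(S^1;r)\simeq S^{2k+1}\qquad\text{if } r_{2k+1}(p)<r\leq r_{2k+3}(p),
\]
and inclusions between two scales in this interval are homotopy equivalences.
We can take $k_0(p)=0$ for $p=1$ and for all $p$ in a neighborhood of $2$.
For every $p\in[1,\infty)$, the space $\VR_p(S^1;r)$ is contractible if and only if $r\geq r_\infty(p)$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:one_two} covers $p=1$.
For $p>1$, choose $J$ containing $p$.
The convergence $e_n(|x|^q)\to e_\infty(|x|^q)$ is uniform for $q\in J$.
So by Proposition~\ref{prop:rigidity}, for all large odd $n$ and all $q\in J$, the function $E_{|x|^q}$ has no critical value strictly between $e_n(|x|^q)$ and $e_{n+2}(|x|^q)$.
If $|q-2|<\eta$, this holds for all odd $n$.
Lemma~\ref{lem:continuation} transports the homotopy type at the midpoint of this interval from $q=2$ to $q=p$, and Lemma~\ref{lem:deformation} extends it to the whole interval.
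Contractibility for $r\geq r_\infty(p)$ follows as in Theorem~\ref{thm:one_two}.

Finally, let $0<c<e_\infty(K)$.
Let $\mu$ minimize $E_K$ among the measures invariant under the antipodal map.
Then $U_\mu$ is $\pi$-periodic, and~\eqref{eq:variation} with $\nu_0=\frac12(\delta_y+\delta_{y+\pi})$ shows $U_\mu\geq E_K(\mu)$.
Thus $(\mu,\mu)$ is an equilibrium pair with $S=T$.
By Lemma~\ref{lem:alternation}, $S=S^1$, and so $E_K(\mu)=e_\infty(K)$.
The antipodal map therefore acts freely on the compact space $\{E_K\leq c\}$, which consequently maps equivariantly to some sphere $S^N$.
If $\{E_K<c\}$ were contractible, it would receive an equivariant map from $S^{N+1}$, contradicting the Borsuk--Ulam theorem.
\end{proof}

\section{Persistent Homology of Flat Tori}\label{sec:persistence}

We take homology over a field and parameterize the filtrations by $r^p$.
By Theorem~\ref{thm:one_two}, each of $\VR_1$, $\VR_2$, and $\Cech_2$ of the circle has one infinite bar in dimension $0$, one finite bar in each odd dimension, and no other bars.
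The finite bars are the intervals listed in that theorem.
For a circle of radius $t$, they are multiplied by $t^p$.

Let $X$ be a product of $d$ geodesic circles of arbitrary radii, with the metric $(\sum_i d_i^p)^{1/p}$, where $d_i$ is the metric of the $i$th factor.
For $p=2$, this is a rectangular flat torus with its Riemannian distance.

\begin{thm}\label{thm:tori}
For each of the filtrations $\VR_1$, $\VR_2$, and $\Cech_2$, the undecorated persistence diagram of $X$ consists of $(0,\infty)$ in dimension $0$ and the following points, counted with multiplicity.
Choose a nonempty set $I\subseteq\{1,\dots,d\}$ and, for each $i\in I$, a finite bar of the $i$th circle, with dimension $q_i$, birth $b_i$, and length $l_i$.
Fix one $i_0\in I$ with $l_{i_0}$ least.
Then each $A\subseteq I-\{i_0\}$ contributes the point $(b,b+l_{i_0})$ in dimension $|A|+\sum_{i\in I}q_i$, where
\[
b=\sum_{i\in I}b_i+\sum_{i\in A}l_i .
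\]
\end{thm}

\begin{proof}
In each case, the filtering function of $\mu$ is a sum $\sum_i\Phi_i(\mu_i)$, where the $\mu_i$ are the marginals and $\Phi_i$ is the filtering function of the $i$th circle.
The linear homotopy from $\mu$ to $\mu_1\otimes\dots\otimes\mu_d$ preserves marginals.
So we may replace the filtration with the sublevel filtration of $\sum_i\Phi_i$ on $\cP^d$.

The rest is the persistent K\"unneth formula (see~\cite{PSS,GP}).
For $\eta>0$, our filtration is $O(\eta)$-interleaved with the discrete filtration whose space at $j\eta$ is the union of the open sets $\prod_i\{\Phi_i<j_i\eta\}$ with $\sum_ij_i=j$.
By the Eilenberg--Zilber theorem and Mayer--Vietoris, the homology of this filtration is computed by the tensor product of the filtered chain complexes of the factors.
Each factor is equivalent to a direct sum of one elementary complex for each of its bars.
The infinite bar acts as a unit, up to a shift by $\eta$.
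The tensor product of two finite bars with $l_1\leq l_2$ gives two bars of length $l_1$: one born at $b_1+b_2$ in dimension $q_1+q_2$, and one born at $b_1+b_2+l_2$ in dimension $q_1+q_2+1$.
Iterating gives the stated diagram up to bottleneck distance $O(\eta)$, and we let $\eta\to0$.
\end{proof}

\section{Conclusion}

On the geodesic circle, averaging the diameter changes the scales at which the odd spheres appear, but for every $p$ all sufficiently high-dimensional odd spheres still appear in order.
We expect that $k_0(p)=0$ for all $p$.
By Lemma~\ref{lem:continuation}, this would follow from showing, for every $p>1$, that a measure without full support whose potential is smallest on its support is a regular polygon.
Our estimates prove this only when $|p-2|h^\gamma$ is small.
The \v{C}ech thickenings for $p\neq2$ and the geodesic spheres of higher dimension also remain open.
Lemmas~\ref{lem:deformation} and~\ref{lem:continuation} hold with the same proofs for measures on any compact metric space, so in these cases too the main task is to understand the critical measures.

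\appendix

\section{Proofs of Lemmas~\ref{lem:resolvent}, \ref{lem:apriori}, and~\ref{lem:contraction}}\label{app:estimates}

We keep the notation of Section~\ref{sec:general}.
The definition of the norm implies that the integral of $|F|$ over any arc of length $s$ is at most $C\|F\|s^\gamma$.

\begin{proof}[Proof of Lemma~\ref{lem:resolvent}]
Direct differentiation gives $\|g\|\leq C|p-2|$; the strict inequality $\gamma<\min J-1$ absorbs a logarithm in the term $i=0$.

We claim that $\|F*G\|\leq C\|F\|\|G\|$.
Given $x$ with $\rho(x)=s>0$, choose a smooth cutoff $\chi$ equal to $1$ on $\{\rho\leq s/4\}$ and $0$ on $\{\rho\geq s/2\}$, with $|\chi^{(i)}|\leq Cs^{-i}$.
Write $F*G=(\chi F)*G+((1-\chi)F)*G$.
Near $x$, place $i$ derivatives on $G$ in the first term and on $(1-\chi)F$ in the second.
In each term the differentiated factor is $O(s^{\gamma-1-i})$ where it is used, and the other factor is integrable.
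This proves the claim.

Let $\hat g(l)=\int_{S^1}g(x)e^{-\mathrm{i}lx}\,dx$.
Then $\hat g(0)=0$, and for $l\neq0$,
\[
|\hat g(l)|\leq\tfrac12\|g-g(\,\cdot+\pi/l)\|_{L^1}\leq C\|g\|\,|l|^{-\gamma}.
\]
Also $|\hat g(l)|<1$, since $\varphi$ is a probability density.
Each $\hat g(l)$ is continuous in $p$, so $|1-\hat g(l)|\geq c_0$ for all $l$ and all $p\in J$.
Define $\kappa$ by $\hat\kappa=\hat g/(1-\hat g)$, and fix $N$ with $\gamma(N+1)>4$.
Then $\kappa$ is the sum of the first $N$ convolution powers of $g$ and a function with Fourier coefficients $\hat g^{N+1}/(1-\hat g)$.
The latter has $C^3$ norm at most $C\|g\|^{N+1}$.
So $\kappa$ is even and $\|\kappa\|\leq C|p-2|$.

Finally,~\eqref{eq:V} gives $w=g*\bar\mu=g*w-g*V''$.
Comparing Fourier coefficients shows $w=-\kappa*V''$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
Let $\psi\geq0$ be a smooth even function of compact support on $\R$ that equals $1$ on $[-8,8]$.
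For $0<s\leq4\pi$, let $\psi_s$ be the periodization of $\psi(\,\cdot/s)$.
Then
\[
|(\kappa*\psi_s)''(y)|\leq C\|\kappa\|\,s\,(s+\rho(y))^{\gamma-3}.
\]
To see this, differentiate $\kappa$ if $\rho(y)$ exceeds a large multiple of $s$, and differentiate $\psi_s$ otherwise.
Since $W\geq0$ and $W=1-\kappa*V''$, we obtain
\begin{equation}\label{eq:bump}
\int_{x-8s}^{x+8s}W\leq Cs+C\|\kappa\|\,s\int_{S^1}(s+\rho(y-x))^{\gamma-3}\,V(y)\,dy .
\end{equation}
We will combine this with the bound
\begin{equation}\label{eq:tail}
\|\kappa\|\int_{S^1}(s+\rho)^{\gamma-3}\min\{h,s+\rho\}^2\leq4\|\kappa\|\int_0^\infty u^{\gamma-3}\min\{h,u\}^2\,du\leq C\varepsilon .
\end{equation}

Let $D(x)=\dist(x,S)+\dist(x,S+\pi)$.
This function is $\pi$-periodic, $2$-Lipschitz, and at most $h$.
We first show $V\leq CD^2$.
For $0<\sigma\leq h$, let $\Theta=\sup V/(\sigma+D)^2$, which is finite.
Given $x$, put $s=\sigma+D(x)$, so that $\sigma+D(y)\leq2\min\{h,s+\rho(y-x)\}$ for all $y$.
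There is a point within $s$ of $x$ where $V=V'=0$, and $V''\leq W$.
So~\eqref{eq:bump} and~\eqref{eq:tail} give
\[
V(x)\leq s\int_{x-s}^{x+s}W\leq Cs^2(1+\varepsilon\Theta).
\]
Thus $\Theta\leq C(1+\varepsilon\Theta)$, and $\Theta\leq C$ if $\varepsilon$ is small.
Letting $\sigma\to0$ gives $V\leq CD^2$.

Now let $I$ be a gap of $S$, let $x$ be its point of $T$, and let $s=|I|$.
Then $D(x)\leq s\leq h$, so
\begin{equation}\label{eq:growth}
V(y)\leq C\min\{h,s+\rho(y-x)\}^2 .
\end{equation}
By~\eqref{eq:bump} and~\eqref{eq:tail}, the integral of $W$ over $[x-8s,x+8s]$ is at most $Cs$.
On this interval we also have $0\leq V\leq Cs^2$ and $V''\leq W$.
Taylor's formula with steps $\pm s$ then gives $|V'|\leq Cs$ on $[x-6s,x+6s]$, and hence $V''$ has total variation at most $Cs$ there.
The same bounds hold around $x+\pi$.

Choose a smooth cutoff $\chi$ equal to $1$ where $\rho(y-x)\leq2s$ and $0$ where $\rho(y-x)\geq4s$, with $|\chi^{(i)}|\leq Cs^{-i}$; if $4s>\pi/2$, take $\chi=1$.
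Then $(\chi V)''$ has total variation at most $Cs$, so
\[
\int_I|\kappa*(\chi V)''|\leq C\|\kappa\|s^{1+\gamma}\leq C\varepsilon s .
\]
On $I$, the function $\kappa*((1-\chi)V)''$ is obtained by integrating $(1-\chi)V$ against $\kappa''$ away from its singularities.
By~\eqref{eq:growth} and~\eqref{eq:tail}, it is bounded by $C\varepsilon$.
Adding the two parts proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
Assume $\omega>0$.
Fix a chain and an index, and renumber and rotate so that the index is $0$ and $z_0=0$.
Write $\ell=\ell_0$, and let $Z\colon\R\to\R$ be the piecewise linear function with $Z(j)=z_j$.
A star will denote the corresponding object for the reflection of $\mu$ in $0$, so that $Z^*(u)=-Z(-u)$ and $w^*(x)=w(-x)$.
We must show
\begin{equation}\label{eq:goal}
\int_0^1|w(Z(t))-w^*(Z^*(t))|\,dt\leq C\varepsilon\omega .
\end{equation}

Let $N=\lfloor1/\omega\rfloor$ if $S$ is infinite, and let $N=\min\{\lfloor1/\omega\rfloor,(n-1)/2\}$ if $S$ has $n\geq5$ points.
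Choose $\tau_j\in\{0,\pi\}$ so that $z_j+\tau_j\in T$; this depends only on the parity of $j$.
For $|j|\leq N$, the arcs $I_j=(z_{j-1},z_{j+1})+\tau_j$ are distinct gaps of $S$.
Let $\widetilde V$ equal $0$ on these gaps and $V$ elsewhere.
Since $V$ and $V'$ vanish at the ends of each gap, Lemma~\ref{lem:resolvent} gives
\[
w=\sum_{|j|\leq N}w_j-\kappa*\widetilde V'',\qquad w_j=-\kappa*(V''|_{I_j}).
\]
We compare each $w_j$ with $w_j^*$ and then bound the remainder.

\smallskip
\textit{Comparing the gaps.}
For $u\in[j-1,j+1]$, let
\[
f_j(u)=W(Z(u)+\tau_j)Z'(u),\qquad v_j(u)=V(Z(u)+\tau_j)Z'(u),
\]
and let $\kappa_j=\kappa(\,\cdot-\tau_j)$.
By~\eqref{eq:V} and~\eqref{eq:gap},
\begin{equation}\label{eq:near}
w_j(Z(t))=\int_{j-1}^{j+1}\big(\kappa_j(Z(t)-Z(j))-\kappa_j(Z(t)-Z(u))\big)f_j(u)\,du .
\end{equation}
Since $N\omega\leq1$, inequality~\eqref{eq:ratio} shows that $c_0\ell\leq Z'(u)\leq C\ell$ for $|u|\leq2N+4$, and that in this range
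\[
|Z'(u)-(Z^*)'(u)|\leq C(1+|u|)\,\omega\ell .
\]
For $i\geq0$, the map $u\mapsto-u$ on $[i,i+1]$ is the composition of the reflections in $i,i-1,\dots,-i$.
Each of these reflections compares two adjacent cells of the chain $Z+\tau_j$, so it changes $W(Z(u)+\tau_j)$ by at most $\omega$ in $L^1(du)$.
Moreover, $V$ is recovered on each cell by integrating $W$ twice from the endpoint in $S$.
We conclude that
\begin{equation}\label{eq:data}
\begin{aligned}
\|f_j\|_{L^1}&\leq C\ell, &\qquad \|f_j-f_j^*\|_{L^1}&\leq C(1+|j|)\,\omega\ell,\\
\|v_j\|_{L^\infty}&\leq C\ell^3, & \|v_j-v_j^*\|_{L^\infty}&\leq C(1+|j|)\,\omega\ell^3 .
\end{aligned}
\end{equation}

For $t\in[0,1]$ and $u\in[j-1,j+1]$, put $a=Z(t)-Z(u)$ and $a^*=Z^*(t)-Z^*(u)$.
These real numbers have the same sign, their absolute values are comparable to $\ell|t-u|$, and
\[
|a-a^*|\leq C(1+|j|)\,\omega\ell\,|t-u| .
\]
They also stay away from $\pm\pi$.
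Indeed, $|t-u|\leq N+2$, and in the finite case $\frac54(N+2)\leq n$ because $n\geq5$.
So the interval between $t$ and $u$ can be lengthened by a factor of $\frac54$ while its image under $Z$ still has length at most $\pi$.
In the infinite case this is automatic, as the whole chain has length at most $\pi$.
Hence $\pi-|a|\geq c_0\ell|t-u|$, and likewise for $a^*$.
It follows that $\rho\geq c_0\ell|t-u|$ on the segment from $a$ to $a^*$.
For $i=0$ and $i=2$, we therefore have
\begin{equation}\label{eq:kernel}
\begin{aligned}
|\kappa_j^{(i)}(a)|+|\kappa_j^{(i)}(a^*)|&\leq C\|\kappa\|(\ell|t-u|)^{\gamma-1-i},\\
|\kappa_j^{(i)}(a)-\kappa_j^{(i)}(a^*)|&\leq C\|\kappa\|(1+|j|)\,\omega\,(\ell|t-u|)^{\gamma-1-i}.
\end{aligned}
\end{equation}

For $|j|\leq3$, we insert~\eqref{eq:data} and~\eqref{eq:kernel} with $i=0$ into~\eqref{eq:near}, noting that $|t-u|^{\gamma-1}$ is integrable in $t$, uniformly in $u$.
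For $|j|\geq4$, the distance $|t-u|$ is comparable to $|j|$, so we can integrate by parts to get
\[
w_j(Z(t))=-\int_{j-1}^{j+1}\kappa_j''(Z(t)-Z(u))\,v_j(u)\,du,
\]
and we use~\eqref{eq:data} and~\eqref{eq:kernel} with $i=2$.
In both cases,
\[
\int_0^1|w_j(Z(t))-w_j^*(Z^*(t))|\,dt\leq C\|\kappa\|\,\ell^\gamma\,\omega\,(1+|j|)^{\gamma-2}.
\]
Since $\gamma<1$ and $\ell\leq h$, the sum over $|j|\leq N$ is at most $C\varepsilon\omega$.

\smallskip
\textit{The remainder.}
If $S$ is finite and $N=(n-1)/2$, then the $I_j$ are all the gaps, and $\widetilde V=0$.
Otherwise $N=\lfloor1/\omega\rfloor$.
The closures of the $I_j$ cover $[z_{-N},z_N]$ and its translate by $\pi$, so any $y$ with $\widetilde V(y)>0$ satisfies $\rho(y)\geq c_0\ell/\omega$.
Such a $y$ lies in the closure of a cell, of length $\ell'$ say.
Follow the chain of this cell toward the nearest multiple of $\pi$.
By~\eqref{eq:ratio}, each step changes the cell length by at most $C\omega$ times the length of the new cell.
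Either we reach that multiple of $\pi$, where the cells have length at most $2\ell$, or the chain accumulates first and its cell lengths tend to $0$.
In both cases
\[
\ell'\leq2\ell+C\omega\rho(y)\leq C\omega\rho(y),
\]
and so $\widetilde V(y)\leq C\omega^2\rho(y)^2$.
For $|x|\leq2\ell$, we have $\rho(x-y)\geq\rho(y)/2$ on the support of $\widetilde V$, because $\omega\leq C\varepsilon$ is small.
Therefore
\[
|\kappa*\widetilde V''(x)|\leq C\|\kappa\|\,\omega^2\int_{S^1}\rho^{\gamma-1}\leq C\omega^2\leq C\varepsilon\omega .
\]
The same bound holds for the reflected measure.
This proves~\eqref{eq:goal}, and taking the supremum over all chains and indices completes the proof.
\end{proof}

\end{document}
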